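\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Le}{{\mathcal L}_{\mathrm{im}}}
\newcommand{\Lh}{{\mathcal L}_{\mathrm{re}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CProj}{\mathrm{CProj}}

\begin{document}

\title{The Yano--Obata problem for quasi-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
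We study c-projective transformations of quasi-K\"ahler manifolds, a class
containing all almost K\"ahler and nearly K\"ahler manifolds. We show that the
Yano--Obata Conjecture, a theorem for complete K\"ahler manifolds, is false
without integrability: for every $n\geq 3$ there is a complete almost K\"ahler
metric on $\R^{2n}$ with a c-projective flow that is not affine. By contrast,
if the Nijenhuis tensor is bounded and not identically zero, then the canonical
connection is recurrent under every c-projective flow. We deduce that complex
projective space is the only closed quasi-K\"ahler manifold whose connected
c-projective group is noncompact, and that the conjecture holds in its original
form for closed almost K\"ahler $4$-manifolds and complete nearly K\"ahler
manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

A curve in a K\"ahler manifold is $J$-planar if its acceleration is a complex
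multiple of its velocity~\cite{OT}, and a holomorphic diffeomorphism permuting
these curves is a c-projective transformation. Holomorphic affine
transformations are c-projective, and so are all elements of
$\mathrm{PSL}(n+1,\C)$, acting on $\CP^n$ with its Fubini--Study metric. The
Yano--Obata Conjecture asserts that this is the only complete example with a
non-affine c-projective flow. It is the counterpart of the Projective
Lichnerowicz Conjecture~\cite{Mat}. It was proved for closed manifolds by
Matveev and Rosemann~\cite{MR}, building on~\cite{FKMR}, and for complete ones
by Calderbank, Eastwood, Matveev and Neusser~\cite[Theorem~7.6]{CEMN}. There
are extensions to closed manifolds of indefinite signature~\cite{BMR} and to
disconnected groups~\cite{MN,Zeg}.

All of these results assume that $J$ is integrable. The natural setting for
c-projective geometry is wider: it is shown in~\cite{CEMN} that the metrics
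compatible with an almost c-projective structure are the quasi-K\"ahler, or
$(2,1)$-symplectic, metrics, and that they are still governed by a linear
equation of finite type. The first problem raised in~\cite[\S8.1]{CEMN} is to
extend the rest of the theory to such metrics, and in particular to almost
K\"ahler $4$-manifolds. The difficulty is that the K\"ahler proofs rest on
Killing fields attached to a pair of c-projectively equivalent metrics. As we
shall see, these fields need not be Killing when $J$ is not integrable, even on
a closed manifold.

\smallbreak
Our first result is that the theorem itself does not survive.

\begin{main}\label{A}
For every $n\geq3$ there is a complete real-analytic almost K\"ahler structure
on $\R^{2n}$ with a one parameter group of c-projective transformations that is
not affine.
\end{main}

In these examples the flow carries the canonical connection from one limiting
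connection to another. Our second result shows that such behaviour forces the
Nijenhuis tensor $N$ to be unbounded or zero. It needs no completeness
assumption on the metric. We write $\tau_g=\vol(g)^{-1/(n+1)}$.

\begin{main}\label{B}
Let $(M,J,g)$ be a connected quasi-K\"ahler manifold of dimension $2n\geq4$
whose Nijenhuis tensor is bounded and not identically zero. Let $\phi_t$,
$t\in\R$, be a c-projective flow.
\begin{enumerate}
\item For some $\kappa\in\R$, the density $e^{-\kappa t}\phi_t^*\tau_g$ is a
trigonometric polynomial in $t$. In particular, the canonical connection
$\nabla$ satisfies $\phi_{\pm t_k}^*\nabla\to\nabla$ for some $t_k\to\infty$,
and the flow preserves a connection in the c-projective class.
\item If $g$ has mobility at most two, or if $|N|_g$ is constant, then the flow
is affine.
\end{enumerate}
\end{main}

A nearly K\"ahler manifold has parallel torsion (see~\cite[\S4.6]{CEMN}), so
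$|N|_g$ is constant. Together with the K\"ahler case, part~(2) therefore
establishes the conjecture for complete nearly K\"ahler manifolds. For closed
manifolds we obtain the following, where $\CProj_0$ denotes the identity
component of the c-projective group.

\begin{main}\label{C}
Let $(M,J,g)$ be a closed connected quasi-K\"ahler manifold of dimension
$2n\geq4$, other than $\CP^n$ with a multiple of the Fubini--Study metric. Then
$\CProj_0(J,g)$ is compact and acts by isometries of a metric c-projectively
equivalent to $g$. It acts by isometries of $g$ itself if $2n=4$, if $g$ has
mobility at most two, or if $|N|_g$ is constant.
\end{main}

We do not know whether $g$ itself is preserved in the remaining cases; see
Section~\ref{s:outlook}.

\smallbreak
As in~\cite{CEMN,Mat,MR}, we let the flow act on the solutions of the
metrisability equation, an idea which goes back to Fubini and Solodovnikov,
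and we follow a curvature invariant along the orbits. The new step is to take
the time to be complex. Along an orbit, both $|N|^2$ and the determinant of the
evolving solution are entire functions, and we show that every zero of the
second is a zero of the first. This replaces the use of normal forms and works
for any mobility.

The article is organised as follows. Section~\ref{s:prelim} recalls what we
need from~\cite{CEMN}, and Section~\ref{s:zeros} proves the statement about
zeros. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{s:global}. In
Section~\ref{s:examples} we construct non-integrable metrisability pencils and
prove Theorem~\ref{A}.

\section{Metrisability of almost c-projective structures}\label{s:prelim}

Throughout, $M$ is a connected smooth manifold of dimension $2n\geq4$ with an
almost complex structure $J$, and metrics are positive definite. We use the
barred and unbarred abstract indices of~\cite{CEMN}. Determinants and traces
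of $J$-linear endomorphisms are taken over $\C$. We set
\[
M^*:=\{p\in M: N_p\neq0\}.
\]

\subsection{Quasi-K\"ahler metrics}

A Hermitian metric $g$ with fundamental form $\omega$ is \emph{quasi-K\"ahler}
if $d\omega$ has type $(3,0)+(0,3)$, and \emph{almost K\"ahler} if $d\omega=0$.
In dimension four the two conditions agree. A metric is quasi-K\"ahler if and
only if it has a Hermitian connection with torsion of type
$(0,2)$; see~\cite{Gau} and~\cite[\S4.1]{CEMN}. This \emph{canonical connection}
$\nabla$ is unique, and its torsion is $T=-\frac14N$. Thus every complex-valued
function $\xi$ satisfies
\begin{equation}\label{torsion}
2\nabla_{[a}\nabla_{b]}\xi=-T_{ab}{}^{\bar c}\nabla_{\bar c}\xi,\qquad
2\nabla_{[\bar a}\nabla_{\bar b]}\xi=-T_{\bar a\bar b}{}^{c}\nabla_c\xi.
\end{equation}

The \emph{c-projective class} $[\nabla]$ consists of the complex connections
with the same torsion and $J$-planar curves as $\nabla$. A diffeomorphism
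preserving $J$ is \emph{c-projective} if it preserves $[\nabla]$, and
\emph{affine} if it preserves $\nabla$. Every positive section of the density
bundle $\cE(1,1)=(\wedge^{2n}TM)^{1/(n+1)}$ is parallel for exactly one
connection in $[\nabla]$; see~\cite[\S2.1]{CEMN}. For $\tau_g$, this connection
is $\nabla$.

\subsection{The metrisability equation}

A section $\eta^{\bar bc}$ of $T^{0,1}M\otimes T^{1,0}M(-1,-1)$ is a
\emph{solution} if
\begin{equation}\label{metri}
\nabla_a\eta^{\bar bc}=\delta_a{}^cY^{\bar b},\qquad
\nabla_{\bar a}\eta^{\bar bc}=\delta_{\bar a}{}^{\bar b}X^c
\end{equation}
for some $X^c$ and $Y^{\bar b}$. This condition depends only on $[\nabla]$. Let
$\cS$ be the space of real solutions, so that $\cS_\C$ is the space of all
solutions. We use three facts from~\cite[\S\S4.3--4.5 and~5.4]{CEMN}.
\begin{itemize}
\item The dimension of $\cS$, called the \emph{mobility} of $g$, is finite.
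\item The map $\tilde g\mapsto\eta_{\tilde g}:=\tau_{\tilde g}^{-1}\tilde g^{-1}$
is a bijection from the quasi-K\"ahler metrics whose canonical connection lies
in $[\nabla]$ to the positive definite elements of $\cS$, and
$\det\eta_{\tilde g}=\tau_{\tilde g}$. Writing a real solution as $\eta_gA$,
with $A$ a Hermitian endomorphism, turns~\eqref{metri} into
\begin{equation}\label{mob}
\nabla_aA_b{}^c=\delta_a{}^c\Lambda_b,\qquad\text{where}\quad
\Lambda_b=\nabla_b\tr A.
\end{equation}
If $A>0$, the corresponding metric is
\begin{equation}\label{gA}
\tilde g=(\det A)^{-1}g(A^{-1}\cdot,\cdot).
\end{equation}
\item If $g$ is K\"ahler and $A$ satisfies~\eqref{mob}, then
$J\operatorname{grad}\tr A$ is a Killing field.
\end{itemize}

\begin{lem}\label{continuation}
If $M^*\neq\emptyset$, then a real solution which is parallel on $M^*$ is
parallel on $M$.
\end{lem}
\begin{proof}
The field $K=J\operatorname{grad}\tr A$ vanishes on $M^*$. It is Killing on the
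interior of $M\setminus M^*$, where $g$ is K\"ahler. The union of these sets is
dense, so $K$ is Killing on $M$. As $K$ vanishes on a nonempty open set, it
vanishes identically, and then $\nabla A=0$ by~\eqref{mob}.
\end{proof}

Let $H_{c\bar b}$ be the adjugate of $\eta\in\cS_\C$. It is a tensor of weight
$(2,2)$, polynomial in $\eta$, with
$H_{c\bar b}\eta^{\bar bd}=(\det\eta)\delta_c{}^d$. From~\eqref{metri} we get
$\nabla_a\det\eta=H_{a\bar b}Y^{\bar b}$ and
$\nabla_{\bar b}\det\eta=H_{c\bar b}X^c$, whence
\begin{equation}\label{ddet}
\eta^{\bar ba}\nabla_a\det\eta=(\det\eta)Y^{\bar b},\qquad
\eta^{\bar ba}\nabla_{\bar b}\det\eta=(\det\eta)X^a.
\end{equation}
In particular, $\eta$ is parallel on any open set where $\det\eta$ is a nonzero
constant multiple of $\tau_g$.

\section{The Nijenhuis tensor at degenerate solutions}\label{s:zeros}

\subsection{A polynomial invariant}

For $\eta\in\cS_\C$ we define
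\begin{equation}\label{F}
F(\eta):=T_{ab}{}^{\bar c}\,T_{\bar d\bar e}{}^f\,
\eta^{\bar da}\eta^{\bar eb}H_{f\bar c}.
\end{equation}
The weights cancel, so $F(\eta)$ is a function on $M$. It is polynomial in
$\eta$, and $F(\phi^*\eta)=F(\eta)\circ\phi$ for every c-projective
transformation $\phi$. If $\eta=\eta_{\tilde g}$, then
$\tilde g^{-1}=(\det\eta)\eta$ and $\tilde g=(\det\eta)^{-2}H$. Hence, with a
suitable constant normalisation of the norm,
\begin{equation}\label{Fnorm}
F(\eta_{\tilde g})=|N|^2_{\tilde g}.
\end{equation}

\begin{lem}\label{pointwise}
Let $\eta\in\cS_\C$ and $p\in M$. Suppose that $\det\eta=\xi^k\nu$ near $p$,
where $k\geq1$, $\nu$ is a nowhere vanishing density, and $\xi$ is a smooth
complex-valued function with $\xi(p)=0$ and $d\xi_p\neq0$. Then
$F(\eta)(p)=0$.
\end{lem}
\begin{proof}
Write $\xi_a=\nabla_a\xi$ and $\xi_{\bar a}=\nabla_{\bar a}\xi$. We substitute
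$\det\eta=\xi^k\nu$ into~\eqref{ddet} and divide by $k\xi^{k-1}\nu$. Since
$\{\xi\neq0\}$ is dense near $p$, we obtain
\begin{equation}\label{kernel}
\eta^{\bar ba}\xi_a=\xi Z^{\bar b},\qquad \eta^{\bar ba}\xi_{\bar b}=\xi W^a
\end{equation}
near $p$, with $Z$ and $W$ smooth. Differentiating the first equation and
using~\eqref{metri} gives, at $p$,
\[
\eta^{\bar eb}\nabla_a\xi_b=\xi_a(Z^{\bar e}-Y^{\bar e}).
\]
As $\eta^{\bar da}\xi_a=0$ at $p$, it follows that
$\eta^{\bar da}\eta^{\bar eb}\nabla_a\xi_b=0$ there. We now skew over
$\bar d\bar e$ and use~\eqref{torsion}. This, and the same argument with barred
and unbarred indices exchanged, yield
\begin{equation}\label{two}
\eta^{\bar da}\eta^{\bar eb}\,T_{ab}{}^{\bar c}\xi_{\bar c}=0,\qquad
\eta^{\bar da}\eta^{\bar eb}\,T_{\bar d\bar e}{}^f\xi_f=0\qquad\text{at }p.
\end{equation}

If $\eta_p$ has corank at least two, then $H_p=0$ and there is nothing to
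prove. Otherwise $H_{f\bar c}=u_fv_{\bar c}$ at $p$, where $u$ and $v$ span the
two kernels of $\eta_p$. By~\eqref{kernel}, $\xi_f$ is a multiple of $u_f$ and
$\xi_{\bar c}$ is a multiple of $v_{\bar c}$. At least one of these multiples
is nonzero, because $d\xi_p\neq0$. The corresponding equation in~\eqref{two}
shows that~\eqref{F} vanishes at $p$.
\end{proof}

\subsection{C-projective flows in complex time}

Let $\phi_t$ be a c-projective flow with generator $V$, and let $\cL$ be the
endomorphism of $\cS$ given by the Lie derivative along $V$. Then
$\phi_t^*=e^{t\cL}$ on $\cS_\C$ for real $t$, and the right hand side makes
sense for all $t\in\C$.

\begin{prop}\label{zeros}
Let $\eta\in\cS_\C$ and $p\in M$. Suppose that the entire function
$t\mapsto\det(e^{t\cL}\eta)(p)$ vanishes at $t=0$, but not identically. Then
$F(\eta)(p)=0$.
\end{prop}
\begin{proof}
Put $\sigma(t,q)=\det(e^{t\cL}\eta)(q)/\tau_g(q)$. This function is smooth on
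$\C\times M$ and holomorphic in $t$. For real $s$ we have
\begin{equation}\label{cocycle}
\sigma(t+s,q)=\frac{\phi_s^*\tau_g}{\tau_g}(q)\;\sigma(t,\phi_s(q)).
\end{equation}
Choose a closed disc $D$ about $0$ in which $\sigma(\cdot,p)$ has no other
zero. For $q$ in a neighbourhood $U$ of $p$, the function $\sigma(\cdot,q)$ has
no zero on $\partial D$ and a fixed positive number of zeros in $D$, counted
with multiplicity. These zeros tend to $0$ as $q\to p$.

The number of distinct zeros in $D$ is bounded and lower semicontinuous, hence
locally constant on a dense open subset $U'\subseteq U$. Near $q\in U'$, each
zero has constant multiplicity $k$. It is then a simple zero of
$\partial_t^{k-1}\sigma$, and so is given by a smooth function $z$. Moreover
$\sigma=(t-z)^k\nu$ near $(z(q),q)$, with $\nu$ smooth and nonvanishing.

By~\eqref{cocycle}, $z(\phi_s(q))=z(q)-s$ for small real $s$. In particular,
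$dz_q\neq0$. We may therefore apply Lemma~\ref{pointwise} at $q$ to the
solution $e^{z(q)\cL}\eta$, with $\xi=z(q)-z$. This gives
$F(e^{z(q)\cL}\eta)(q)=0$, and the claim follows on letting $q\to p$ in $U'$.
\end{proof}

\section{Global results}\label{s:global}

\subsection{Bounded Nijenhuis tensor}

We use the Jordan decomposition to write $\cL=\Le+\Lh$, where the two summands
are real and commute, $\Le$ is semisimple with imaginary eigenvalues, and $\Lh$
has real eigenvalues.

\begin{prop}\label{parallel}
Under the assumptions of Theorem~\textup{\ref{B}}, there is a constant
$\kappa\in\R$ such that, for all $r\in\R$, the solution $e^{r\Lh}\eta_g$ is
parallel and has determinant $e^{\kappa r}\tau_g$.
\end{prop}
\begin{proof}
Fix $p\in M^*$. For $s,r\in\C$ put $\eta(s,r)=e^{s\Le+r\Lh}\eta_g$ and
\[
\sigma(s,r)=\det\eta(s,r)(p)/\tau_g(p),\qquad f(s,r)=F(\eta(s,r))(p).
\]
Since $\det$ and $F$ are polynomial, both functions are finite sums
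\begin{equation}\label{exppoly}
\sum c_{\alpha\lambda k}\,e^{i\alpha s}e^{\lambda r}r^k
\qquad(\alpha,\lambda\in\R,\ k\geq0).
\end{equation}
The functions $t^ke^{(\lambda+i\alpha)t}$ are linearly independent. Thus a
nonzero sum~\eqref{exppoly} has nonzero restriction to the diagonal $s=r=t$.
This restriction is bounded on $\R$ only if all terms have $\lambda=k=0$.

By~\eqref{Fnorm}, $f(t,t)=|N|^2_g(\phi_t(p))$ for real $t$, and this is
bounded. Hence $f$ is independent of $r$, and in particular
\[
f(0,r)=|N|_g^2(p)\neq0\qquad\text{for all }r\in\C.
\]
Suppose that $\sigma(0,r_0)=0$ for some $r_0\in\C$. As $\sigma(0,0)=1$, the
function $\sigma(s,r_0+r)$ is a nonzero sum of the form~\eqref{exppoly}, so
$\sigma(t,r_0+t)$ does not vanish identically. Proposition~\ref{zeros}, applied
to $\eta(0,r_0)$, then gives $f(0,r_0)=0$, a contradiction.

Thus $\sigma(0,\cdot)$ is an entire function of exponential type without zeros,
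and so equals $e^{\kappa(p)r}$. The number $\kappa(p)$ depends continuously on
$p$ and is a sum of $n$ eigenvalues of $\Lh$. It is therefore real and locally
constant on $M^*$. By~\eqref{ddet}, $e^{r\Lh}\eta_g$ is parallel on $M^*$. By
Lemma~\ref{continuation} it is parallel on $M$, so its determinant is a
constant multiple of $\tau_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{B}}]
We have $e^{t\Le}\eta_g=\phi_t^*(e^{-t\Lh}\eta_g)$. Proposition~\ref{parallel}
thus shows that
\begin{equation}\label{elliptic}
e^{t\Le}\eta_g\ \text{ is parallel for }\phi_t^*\nabla,\qquad
\det(e^{t\Le}\eta_g)=e^{-\kappa t}\phi_t^*\tau_g.
\end{equation}
Hence $e^{-\kappa t}\phi_t^*\tau_g$ is a finite sum of terms
$e^{i\alpha t}\tau_\alpha$, with $\alpha\in\R$ and $\tau_\alpha$ smooth. Since
$e^{t\Le}$ lies in a compact torus, there are $t_k\to\infty$ with
$e^{\pm t_k\Le}\to\Id$. Then $\phi_{\pm t_k}^*\nabla\to\nabla$, locally
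uniformly with all derivatives. The constant term $\tau_0$ is the mean value of
a positive trigonometric polynomial, so it is positive. It satisfies
$\phi_s^*\tau_0=e^{\kappa s}\tau_0$, so the flow preserves the connection in
$[\nabla]$ for which $\tau_0$ is parallel. This proves~(1).

Suppose that $\dim\cS\leq2$. If $\cL$ had non-real eigenvalues, then $e^{t\cL}$
would be a negative multiple of the identity for some real $t$. This is
impossible, because $\phi_t^*\eta_g$ is positive definite. So $\Le=0$, and the
flow is affine by~\eqref{elliptic}.

If $|N|_g$ is constant, then $F(e^{t\cL}\eta_g)$ is a nonzero constant for all
real $t$, hence for all $t\in\C$. By Proposition~\ref{zeros},
$\det(e^{t\cL}\eta_g)$ has no zeros. As in the last proof, it follows that
$\phi_t^*\tau_g=e^{\kappa t}\tau_g$ with $\kappa$ constant, so the flow is
affine.
\end{proof}

\subsection{Closed manifolds}

The next lemma is a case of the homotopy invariance found by
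Lichnerowicz~\cite{Lich} in the theory of harmonic maps.

\begin{lem}\label{energy}
Let $(M,J,g)$ be a closed quasi-K\"ahler manifold and $\phi_t$ a flow
preserving $J$. Then $\int_M\tr(g^{-1}\phi_t^*g)\vol(g)$ is independent of $t$.
If the flow is affine, it is isometric.
\end{lem}
\begin{proof}
The integral is a constant multiple of $\int_M\omega_t\wedge\omega^{n-1}$,
where $\omega_t=\phi_t^*\omega$. The derivative of the latter is
\[
\int_M d(i_V\omega_t)\wedge\omega^{n-1}+\int_M(i_Vd\omega_t)\wedge\omega^{n-1}.
\]
Since $d\omega$ and $d\omega_t$ have type $(3,0)+(0,3)$, the form
$\omega^{n-1}$ is closed and the second integrand is zero. So both terms
vanish.

If the flow is affine, then $g^{-1}\phi_t^*g$ is parallel and has constant
positive eigenvalues. Their arithmetic mean is $1$ by the first assertion.
Their geometric mean is $1$ because $\phi_t^*g$ and $g$ have the same volume.
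Hence they all equal $1$.
\end{proof}

\begin{prop}\label{compact}
Let $(M,J,g)$ be a closed quasi-K\"ahler manifold with $N\not\equiv0$. Then
$\CProj_0(J,g)$ is compact and preserves a metric c-projectively equivalent
to $g$.
\end{prop}
\begin{proof}
Consider a c-projective flow, and a sequence $t_k$ tending to $+\infty$ or to
$-\infty$ with $e^{t_k\Le}\to\Id$. For large $k$, the solutions
$e^{t_k\Le}\eta_g$ define metrics $g_k$, which converge uniformly to $g$.
By~\eqref{elliptic}, the endomorphism $Q_k=g_k^{-1}\phi_{t_k}^*g$ is parallel
for $\phi_{t_k}^*\nabla$, so its eigenvalues are positive constants.
Lemma~\ref{energy} bounds $\tr Q_k$, and a comparison of volumes shows that
$\det Q_k\to1$. Hence the metrics $\phi_{t_k}^*g$ are uniformly equivalent to
$g$.

It follows that $e^{t_k\cL}\eta_g$ is bounded in $\cS$, and so is
$e^{t_k\Lh}\eta_g$. This holds in both time directions, and $\Lh$ has real
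eigenvalues. Therefore $\Lh\eta_g=0$. The same argument applies to every
positive definite solution. These form a nonempty open subset of $\cS$, so
$\Lh=0$.

Every element of the Lie algebra $\mathfrak k$ of the image of $\CProj_0(J,g)$
in $\mathrm{GL}(\cS)$ is thus semisimple with imaginary eigenvalues. The trace
form of $\mathfrak k$ is then negative definite, so $\mathfrak k$ is the sum of
a compact semisimple algebra and its centre. The centre generates a relatively
compact group, and hence the whole image has compact closure. Averaging
$\eta_g$ over this closure gives an invariant positive definite solution
$\eta_{\tilde g}$. Thus $\CProj_0(J,g)$ is the identity component of the
compact group of isometries of $\tilde g$ that preserve $J$.
\end{proof}

\subsection{Almost K\"ahler $4$-manifolds}

In dimension four, solutions of~\eqref{mob} are related to twistor forms, as
was observed for K\"ahler surfaces in~\cite{ACG0}. An anti-self-dual $2$-form
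$\varphi$ is a \emph{twistor form} if $\nabla^g_X\varphi=(X\wedge K)^-$ for some
vector field $K$, where $\nabla^g$ is the Levi-Civita connection. We recall the
following facts~\cite{PR,Pon,Sem}. The equation is conformally invariant when
$\varphi$ is suitably weighted. A twistor form vanishing on an open set is
zero. Wherever $\varphi\neq0$, the half Weyl tensor $W^-$ is a multiple of the
trace-free part of $\varphi\otimes\varphi$.

\begin{prop}\label{four}
A closed almost K\"ahler $4$-manifold of mobility at least three is K\"ahler.
\end{prop}
\begin{proof}
Let $A$ satisfy~\eqref{mob}, and let $\varphi$ be the anti-self-dual part of
$g(JA\cdot,\cdot)$. The difference $\nabla-\nabla^g$ takes values in
$\wedge^+$, which acts trivially on $\wedge^-$. The trace-free part
of~\eqref{mob} therefore says that $\varphi$ is a twistor form. If
$\varphi=0$, then $A$ is a multiple of the identity, which is constant
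by~\eqref{mob}. So there are two linearly independent twistor forms $\varphi$
and $\varphi'$.

Suppose that $\varphi'=f\varphi\neq0$ on an open set. Then
$df(X)\varphi=(X\wedge(K'-fK))^-$. As a function of $X$, the right hand side
has rank $0$ or $3$, so $df=0$. This contradicts linear independence. Hence
$\varphi$ and $\varphi'$ are pointwise independent on a dense set, and $W^-=0$.

Choose a metric $h$ conformal to $g$ whose scalar curvature $s_h$ is positive,
zero or negative throughout. Its Weitzenb\"ock formula on $\wedge^-$ reads
$\Delta=\nabla^*\nabla+\frac13s_h$. A twistor form of $h$ satisfies
$|d\varphi|^2+|d^*\varphi|^2=3|\nabla^h\varphi|^2$, whence
\[
6\int_M|\nabla^h\varphi|^2\vol(h)=\int_Ms_h|\varphi|^2\vol(h).
\]
This excludes $s_h<0$.

If $s_h=0$, then both twistor forms are parallel, so $h$ is hyperk\"ahler for
the opposite orientation. Thus $(M,h)$ is a flat torus or a K3 surface with
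reversed orientation. In the second case $b^+=19$ and
$c_1^2=2\cdot24+3\cdot16>0$. But the canonical Seiberg--Witten invariant of
$\omega$ is nonzero~\cite{Tau}, and a scalar-flat metric then forces
$c_1^2\leq0$; see~\cite{Wit}. So $(M,h)$ is a flat torus.

If $s_h>0$, the Weitzenb\"ock formula gives $b^-=0$. A closed symplectic
$4$-manifold with a metric of positive scalar curvature is rational or
ruled~\cite{Liu,OO}, so $M$ is diffeomorphic to $\CP^2$. By Poon's
theorem~\cite{Poon}, a self-dual metric of positive scalar curvature on $\CP^2$
is conformally isometric to the Fubini--Study metric. We may take $h$ to be
this metric.

In both cases, the closed self-dual form $\omega$ is harmonic, hence parallel,
for $h$. It has constant length for both $g$ and $h$, so these metrics are
homothetic, and $g$ is K\"ahler.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{C}}]
If $N\equiv0$, then $\CProj_0(J,g)$ is affine by the K\"ahler
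theorem~\cite{CEMN,MR}, and so isometric by Lemma~\ref{energy}. If
$N\not\equiv0$, the first assertion is Proposition~\ref{compact}. When $2n=4$,
the mobility is at most two by Proposition~\ref{four}. The second assertion
thus follows from Theorem~\ref{B}(2) and Lemma~\ref{energy}.
\end{proof}

\section{Non-integrable metrisability pencils}\label{s:examples}

\subsection{A twisted Calabi ansatz}

K\"ahler pencils with one nonconstant eigenvalue are given by the Calabi
ansatz~\cite{ACG}. We let the complex structure of its fibres vary
antiholomorphically along the base. Twists by holomorphic functions are
familiar from the construction of almost K\"ahler $4$-manifolds with special
curvature~\cite{ACG0,Arm,NP}.

Let $(S_0,g_0,\omega_0)$ and $(S_1,g_1,\omega_1)$ be K\"ahler manifolds, of
total complex dimension $n-1$. Let $P\to S_0\times S_1$ be a submersion with
one-dimensional fibres. Suppose that $\theta$ is a $1$-form on $P$, nonzero on
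the fibres, with $d\theta=\omega_0-\omega_1$. Put $M=(0,1)\times P$, with
coordinate $\rho$ on the first factor. We call a vector \emph{horizontal} if it
is annihilated by $d\rho$ and $\theta$, and \emph{vertical} if it projects to
zero in $S_0\times S_1$.

\begin{prop}\label{ansatz}
Let $f\colon M\to\C$ have $\re f>0$, and suppose that $df$ vanishes on the
horizontal lifts of vectors of type $(1,0)$. Define $J$ by requiring that
$f\,d\rho+i\theta$ and the pullbacks of $(1,0)$-forms have type $(1,0)$. Then
\begin{equation}\label{metric}
g=\rho\,g_0+(1-\rho)\,g_1+\frac{|f\,d\rho+i\theta|^2}{\re f}
\end{equation}
is almost K\"ahler. The endomorphism $A$ which is $\rho$ on vertical vectors,
$0$ on the horizontal lift of $TS_0$, and $1$ on that of $TS_1$,
satisfies~\eqref{mob}. Furthermore, $J$ is integrable if and only if $df$
vanishes on all horizontal vectors.
\end{prop}
\begin{proof}
The fundamental form is
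$\omega=\rho\,\omega_0+(1-\rho)\,\omega_1+d\rho\wedge\theta$, which is closed.

Choose local unitary coframes on $S_0$ and $S_1$, and denote their elements by
$\varepsilon^1,\dots,\varepsilon^{n-1}$. Thus
$g_0+g_1=\sum|\varepsilon^j|^2$ and
$d\varepsilon^j=-\sum_l\gamma^j{}_l\wedge\varepsilon^l$, where $\gamma$ is
skew-Hermitian and block diagonal. Let $c_j$ be $0$ or $1$ according as
$\varepsilon^j$ comes from $S_0$ or $S_1$. With $u=\re f$, the forms
\[
e^0=\frac{f\,d\rho+i\theta}{\sqrt u},\qquad
e^j=|\rho-c_j|^{1/2}\varepsilon^j
\]
are a unitary coframe for $g$. Put $\lambda=1/(2\sqrt u)$ and
$k_j=\lambda/(\rho-c_j)$, so that $d\rho=\lambda(e^0+\bar e^0)$. By hypothesis,
\[
\frac{df}{2u}=\mu\,e^0+\mu'\,\bar e^0+\beta,
\]
where $\beta$ is a combination of $\bar e^1,\dots,\bar e^{n-1}$. We compute
\begin{align*}
de^0&=\Bigl(\frac{i\,d\im f}{2u}+\bar\mu e^0-\mu\bar e^0\Bigr)\wedge e^0
-\sum_jk_j\,e^j\wedge\bar e^j+\beta\wedge\bar e^0,\\
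de^j&=\tfrac12k_j(e^0+\bar e^0)\wedge e^j-\sum_l\gamma^j{}_l\wedge e^l.
\end{align*}
Now consider the skew-Hermitian matrix of $1$-forms
\begin{align*}
\Gamma^0{}_0&=-\frac{i\,d\im f}{2u}-\bar\mu e^0+\mu\bar e^0,&
\Gamma^0{}_j&=-k_j\bar e^j,\\
\Gamma^j{}_0&=k_je^j,&
\Gamma^j{}_l&=\gamma^j{}_l+\tfrac12k_j(e^0-\bar e^0)\delta^j{}_l.
\end{align*}
The torsion $de+\Gamma\wedge e$ has the single component
$\beta\wedge\bar e^0$, which has type $(0,2)$. So $\Gamma$ is the canonical
connection, and $N=0$ if and only if $\beta=0$.

In this frame $A=\operatorname{diag}(\rho,c_1,\dots,c_{n-1})$, and
$\nabla A=dA+[\Gamma,A]$ has entries
\[
(\nabla A)^0{}_0=\lambda(e^0+\bar e^0),\quad
(\nabla A)^j{}_0=\lambda e^j,\quad
(\nabla A)^0{}_j=\lambda\bar e^j,\quad
(\nabla A)^j{}_l=0.
\]
The $(1,0)$-part of this is~\eqref{mob}, with $\Lambda=\lambda e^0$.
\end{proof}

\begin{rem}
Take $S_0=\CP^{n-1}$, let $S_1$ be a point, and let $P=S^{2n-1}\subset\C^n$ be
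the Hopf bundle. With $f=1/(4\rho(1-\rho))$, the metric~\eqref{metric} and the
tensor $A$ extend to the Fubini--Study metric on $\CP^n$ and one of its
solutions. We may add $\chi(\rho)\bar Q$ to $f$, where $\chi\neq0$ is small and
compactly supported in $(0,1)$, and $Q$ is a nonconstant homogeneous polynomial
on $\C^n$. This gives non-K\"ahler almost K\"ahler structures on $\CP^n$ with a
non-parallel solution of~\eqref{mob}. The field $J\operatorname{grad}\tr A$
generates the Hopf action, which does not preserve $f$. So it is not a Killing
field.
\end{rem}

\subsection{Complete counterexamples}

\begin{proof}[Proof of Theorem~\textup{\ref{A}}]
Let $\mathbb H=\{z=x+iv:x>0\}$ carry the hyperbolic metric $|dz|^2/x^2$. Take
$S_0=\mathbb H\times\C^{n-3}$, with coordinates $(z_0,w)$ and the flat metric
on $\C^{n-3}$. Take $S_1=\mathbb H$, with coordinate $z_1$. On
$P=S_0\times S_1\times\R$, with last coordinate $\vartheta$, set
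\[
\theta=d\vartheta-\frac{dv_0}{x_0}+\frac{dv_1}{x_1}+\sum_j\re w_j\,d\im w_j.
\]
Then $d\theta=\omega_0-\omega_1$. Put $y=\log\frac{\rho}{1-\rho}\in\R$ and
\[
h=1+e^{y}\bar z_0+e^{-y}\bar z_1,\qquad f=\frac{h}{\rho(1-\rho)}.
\]
Proposition~\ref{ansatz} gives a real-analytic almost K\"ahler structure on
$M\cong\R^{2n}$, with
\begin{equation}\label{example}
g=\rho\,g_0+(1-\rho)\,g_1+\rho(1-\rho)\frac{|h\,dy+i\theta|^2}{\re h}.
\end{equation}

Consider the flow
\[
\phi_t(y,z_0,z_1,w,\vartheta)=(y+t,\,e^{-t}z_0,\,e^tz_1,\,w,\,\vartheta).
\]
It preserves $g_0$, $g_1$, $\theta$, $h$ and $J$. With $m=1-\rho+e^t\rho$, it
replaces $\rho$ by $e^t\rho/m$ and $1-\rho$ by $(1-\rho)/m$. Hence
\[
\phi_t^*g=\frac{e^t\rho}{m}\,g_0+\frac{1-\rho}{m}\,g_1
+\frac{e^t\rho(1-\rho)}{m^2}\,\frac{|h\,dy+i\theta|^2}{\re h}.
\]
This is the metric~\eqref{gA} defined by the solution
\[
A_t=e^{-2t/(n+1)}(\Id-A+e^tA),
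\]
since $\det(\Id-A+e^tA)=e^tm$. So the flow is c-projective. For $t\neq0$ the
function $\det A_t$ is not constant, so $\phi_t$ is not affine.

It remains to prove completeness. Since $|h\,dy+i\theta|^2\geq(\re h)^2dy^2$,
we have
\begin{equation}\label{lower}
g\geq\rho\,g_0+(1-\rho)\,g_1
+\bigl(\rho(1-\rho)+\rho^2x_0+(1-\rho)^2x_1\bigr)dy^2.
\end{equation}
Let $\gamma\colon[0,1)\to M$ be a curve of finite length. We must show that it
stays in a compact set. By~\eqref{lower}, there is a positive lower bound for
the length needed to cross the slab $0\leq y\leq1$. So $\gamma$ crosses it only
finitely often. After discarding an initial segment, we may suppose that either
$y\geq0$ or $y\leq1$ along $\gamma$.

In the first case $\rho\geq\frac12$. The projection of $\gamma$ to $S_0$ then
has finite length, so $x_0$ is bounded away from zero. The term
$\rho^2x_0\,dy^2$ in~\eqref{lower} now shows that $y$ is bounded. In the second
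case, $1-\rho\geq1/(1+e)$ and we argue in the same way with $x_1$.

As $y$ is bounded, the projections of $\gamma$ to both $S_0$ and $S_1$ have
finite length, so $(y,z_0,z_1,w)$ remains in a compact set. The coefficients of
$g$ do not depend on $\vartheta$. Thus $g$ dominates a positive multiple of
$d\vartheta^2$ over this set, and $\vartheta$ is bounded as well.
\end{proof}

\begin{rem}
In these examples, $\phi_t^*\tau_g$ is an exponential in $t$ times
$(1-\rho+e^t\rho)\tau_g$. So $\phi_t^*\nabla$ converges to different limits as
$t\to\pm\infty$, and $N$ is unbounded by Theorem~\ref{B}. Both hyperbolic
factors are used in the proof of completeness: each places one end of the
interval $0<\rho<1$ at infinite distance.
\end{rem}

The flows above move the metric within a pencil. For such flows, the
restriction $n\geq3$ is sharp.

\begin{prop}\label{sharp}
Let $(M,J,g)$ be a complete almost K\"ahler $4$-manifold with $N\not\equiv0$.
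Let $\phi_t$ be a c-projective flow such that the solutions $\phi_t^*\eta_g$
span a space of dimension at most two. Then the flow is affine.
\end{prop}
\begin{proof}
Write $\phi_t^*\eta_g=\eta_gA_t$. As in the proof of Theorem~\ref{B}(2), $\cL$
has real eigenvalues on the span of these solutions. If there is only one
eigenvalue, then $A_t=e^{at}(\Id+tD)$, and positivity for all $t$ gives $D=0$.
Otherwise
\[
A_t=e^{at}D+e^{bt}(\Id-D),\qquad a>b,
\]
where $D$ satisfies~\eqref{mob}, and positivity gives $0\leq D\leq\Id$.

Suppose that $D$ has an eigenvalue in $(0,1)$ at some $p\in M^*$. Reversing
time interchanges $D$ and $\Id-D$, so we may assume that the other eigenvalue
is positive. If $a>0$ we let $t\to+\infty$, and if $a\leq0$ we let
$t\to-\infty$. In either case, one eigenvalue of $A_t(p)$ grows exponentially
and the other is bounded away from zero. By~\eqref{gA}, $(\phi_t^*g)_p$ decays
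exponentially.

The speed of the orbit $\phi_t(p)$ is the length of $V_p$ for $\phi_t^*g$. This
half-orbit therefore has finite length and converges, so $|N|_g$ is bounded
along it. On the other hand, for $n=2$, equations~\eqref{F} and~\eqref{Fnorm}
bound $|N|_g^2(\phi_t(p))$ below by a positive constant times the product of
$\det A_t(p)$ and the least eigenvalue of $A_t(p)$. This product tends to
infinity, a contradiction.

Hence $\tr D$ is locally constant on $M^*$. By~\eqref{mob} and
Lemma~\ref{continuation}, $D$ is parallel, and so is every $A_t$.
\end{proof}

\section{Outlook}\label{s:outlook}

One case of the conjecture for closed quasi-K\"ahler manifolds remains open. If
$n\geq3$, the mobility is at least three and $|N|_g$ is not constant, then
Theorem~\ref{C} leaves the possibility that a compact group of c-projective
transformations acts nontrivially on $\cS$. It would then preserve some
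compatible metrics but not others. In the K\"ahler case this is excluded by the
rigidity of metrics of mobility at least three~\cite{FKMR}, and in dimension
four by Proposition~\ref{four}. It would be interesting to have a
quasi-K\"ahler version of that rigidity in all dimensions. One may also ask
whether Proposition~\ref{sharp} holds without the restriction to pencils.

\end{document}
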